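\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\pff}{\noindent{\sc Proof.}\ }
\def\QED{\hfill$\square$\vskip 10pt}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\F{\mathcal F}
\def\cC{\mathcal C}

\begin{document}

\begin{center}
{\LARGE\bf Support and density of complex\\[4pt] Gaussian multiplicative chaos}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

{\small
\noindent{\bf Abstract.}
The exponential $e^{\gamma X}$ of a log-correlated Gaussian field is a well-defined random distribution when the complex parameter $\gamma$ lies in an eye-shaped region. Its marginals are known to have smooth positive densities when $\gamma$ is purely imaginary. We prove this for every non real $\gamma$ in the region, straight boundary segments included, and for all finite-dimensional marginals. The field may be degenerate and the test functions need not be continuous. In the imaginary case, in dimensions $1$ and $2$, we find the exact decay exponent of the characteristic function and deduce that the density is entire. The proofs rest on a resampling identity which plays the part of the smoothing equation of a Mandelbrot cascade.

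\bigskip
Gaussian multiplicative chaos. Absolute continuity. Support. Fourier decay. Mandelbrot cascades.
}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Kah}, is the continuous counterpart of Mandelbrot's cascades. With a complex parameter, it describes partition functions at complex temperature, the sine-Gordon interaction and the scaling limit of the XOR-Ising model; see \cite{LRV,JSW20}.

Let $D$ be an open subset of $\R^d$, $d\geq1$, and let $X$ be a real centered Gaussian field on $D$ with covariance
\be\label{cov}
K(x,y)=\log\frac1{|x-y|}+g(x,y),\qquad g\in H^s_{\rm loc}(D\times D)\ \hbox{ for some }s>d.
\ee
Let $X^r$ be the convolution of $X$ with $r^{-d}\chi(\cdot/r)$, where $\chi$ is a smooth probability density with compact support. The chaos with parameter $\gamma=\alpha+i\beta$ is the limit in probability
\be\label{defM}
M(f)=\lim_{r\to0}M^r(f),\qquad
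M^r(f)=\int f(x)\,e^{\gamma X^r(x)-\frac{\gamma^2}2\E X^r(x)^2}dx .
\ee
It exists when $\gamma$ belongs to
$$
\mathcal E=\big\{\alpha^2+\beta^2<d\big\}\cup
\big\{\sqrt{d/2}<|\alpha|<\sqrt{2d},\ |\alpha|+|\beta|\leq\sqrt{2d}\big\}.
$$
For the interior of $\mathcal E$, see Junnila, Saksman and Webb \cite{JSW19}, Lacoin \cite{Lac22} and Jego \cite{Jego}. For the four boundary segments, see Lacoin \cite{Lac23}. Outside $\mathcal E$ another normalization is needed.

\medskip
Much work has been devoted to the moments of $M$ and to its regularity as a distribution (see for instance \cite{JSW20} and Guo \cite{Guo}). The law of $M(f)$ is less well understood. For real $\gamma$, densities of total masses have been obtained by Robert and Vargas \cite{RV}, and Remy \cite{Remy} has proved an exact formula on the circle. For non real $\gamma$ the chaos is not a measure, and the value of $M(f)$ results from cancellations at all scales.

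The closest results to ours are those of Aru, Jego and Junnila. They consider a purely imaginary $\gamma$, a continuous test function, and a field with injective covariance operator (or the free field on the circle). In \cite{AJJ22} they prove by Malliavin calculus that $M(f)$ has a density in the Schwartz class, and in \cite{AJJ24} that this density is positive. To our knowledge both questions have remained open off the two axes. We settle them in the whole of $\mathcal E\setminus\R$.

\begin{Th}\label{main}
Let $X$ satisfy (\ref{cov}) and let $\gamma=\alpha+i\beta\in\mathcal E$ with $\beta\neq0$. Let $f_1,\dots,f_k\in L^\infty(D)$ have compact supports and be linearly independent over $\C$. Denote by $\varphi$ the characteristic function of $Z=(M(f_1),\dots,M(f_k))$.

\vskip5pt
(i) The law of $Z$ has a continuous density which is positive at every point of $\C^k$.

\vskip5pt
(ii) This density is $C^\infty$ with bounded derivatives. More precisely, for some $C,c>0$,
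$$|\varphi(\xi)|\leq C\exp\big(-c\log^2(1+|\xi|)\big).$$

(iii) If $\alpha=0$, then
$$
|\varphi(\xi)|\leq C\exp(-c|\xi|^\rho),\qquad
\rho=\frac{2d'}{d+d'-\beta^2},\quad d'=\min(d,2).
$$
If moreover $\beta^2>d-2$, which always holds for $d\leq2$, the density extends to an entire function of its $2k$ real variables.
\end{Th}

In particular, for $f\neq0$, the ratio $\P(|M(f)|<r)/r^2$ has a finite positive limit as $r\to0$. Hence, for $q>0$, the moment $\E|M(f)|^{-q}$ is finite exactly when $q<2$, however close $\gamma$ is to the real axis.

Theorem \ref{main} follows by Fourier inversion from Theorems \ref{support} and \ref{density}. The latter also shows that the rate in (ii) cannot be improved in general, and that the rate in (iii) is optimal for $d\leq2$.

\medskip
Our model is the treatment by Chauvin, Liu and Pouyanne \cite{CLP} of a complex smoothing equation, which builds on Liu \cite{Liu}; see also Damek and Mentemeier \cite{DM}. In \cite{CLP}, a local diffeomorphism produces an open piece of the support, and a semigroup argument spreads it over the plane. The Fourier transform is then bounded by a product, over independent branches, of factors smaller than one. The chaos of a general field has no such independent branches. We create them by resampling one Gaussian coordinate in each of many small cubes. This moves $Z$ by a sum of independent points chosen on random curves (Eq.~(\ref{resample})), and both steps can be carried out on that sum. Sums of curves are classical in the value distribution of the zeta function \cite{JW}. Deducing positivity from a regular point of a Cameron--Martin perturbation goes back at least to \cite{AKS}, and such perturbations are also used in \cite{AJJ24}.

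\medskip
Throughout, $F=(f_1,\dots,f_k)$ and $\langle v,z\rangle=\Re\sum\overline{v_j}z_j$. We put $f_v=\sum\overline{v_j}f_j$, so that $\langle v,Z\rangle=\Re M(f_v)$ and $\varphi(\xi)=\E e^{i\langle\xi,Z\rangle}$. We fix an open set $D_0$, relatively compact in $D$, which contains the support of $F$. A \emph{cell} of generation $n\geq0$ is a dyadic cube $Q=x_Q+\eps[0,1]^d$, where $\eps$ always stands for $2^{-n}$. The positive constants $c,C$ may change from line to line and never depend on $n$, $Q$ or $\xi$.

\begin{Rem}\label{rem}
The proof of (ii) also covers the \emph{real case}: $0<|\gamma|<\sqrt{2d}$ is real, the $f_j$ are real of arbitrary sign, and $\C^k$ is replaced by $\R^k$. Only Lemma \ref{shift} is not local, and its proof is the same with Fourier series. So the results hold on a flat torus as well, for instance for the mean-zero free field on the circle. We do not know whether $\rho$ is optimal for $d\geq3$.
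\end{Rem}

\section{Cascade structure}

In this section $\gamma\in\mathcal E\setminus\{0\}$, and the real case is allowed. The first two lemmas are variants of the decomposition theorem of \cite{JSW19} and of the martingale estimates of \cite{BJM,JSW19,Lac23}. We prove them in the form we need.

Take a smooth, radial, nonnegative and positive definite function $\kappa_*$, supported in the unit ball, with $\kappa_*(0)=1$. Set
$$
\kappa(x)=\int_0^{\log2}\kappa_*(e^ux)\,du,\qquad\kappa_m(x,y)=\kappa(2^m(x-y)).
$$
Up to an additive constant, $\log|x|+\sum_{m\geq0}\kappa(2^mx)$ is the smooth function $\int_0^1(1-\kappa_*(tx))\,dt/t$. Hence $K=g_0+\sum_{m\geq0}\kappa_m$ with $g_0\in H^s_{\rm loc}$. Fix $0<\delta<\min(1,s-d)$, so that $g_0$ is locally $\delta$-H\"older. The Schwartz function $\hat\kappa$ is nonnegative and $\hat\kappa(0)>0$, so
\be\label{symbol}
\sum_{m\geq0}2^{-am}\,\widehat{\kappa(2^m\cdot)}(\omega)\asymp(1+|\omega|)^{-d-a},\qquad a\in\{0,\delta\}.
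\ee
We identify kernels with bilinear forms. If $B\in H^s_{\rm loc}$ and $\psi,\psi'$ are supported in a fixed compact set, then
\be\label{compact}
|B(\psi,\psi')|\leq C\|\psi\otimes\psi'\|_{H^{-s}}\leq C\|\psi\|_{H^{-s/2}}\|\psi'\|_{H^{-s/2}}.
\ee

\begin{Lem}\label{layers}
Every $x_0\in D$ has a neighbourhood on which, for some $n_0$, the field $X$ has the law of
$$
X_{n_0}+\sum_{m>n_0}(1-2^{-\delta m})^{1/2}\,Y_m .
$$
Here the terms are independent continuous centered Gaussian fields, and $Y_m$ has covariance $\kappa_m$. The sum $X_n$ of the terms up to index $n$ has covariance
$$
K_n=g_0+\sum_{m\leq n}\kappa_m+\sum_{m>n}2^{-\delta m}\kappa_m .
$$
\end{Lem}

\pff
Write $K_n=B_n+T$ with $T=\sum_{m\geq0}2^{-\delta m}\kappa_m$. Then $B_n\in H^s_{\rm loc}$, and we can choose $n_0$ with $B_{n_0}(x_0,x_0)\geq0$. As $K_{n_0}$ is H\"older, we only have to show that it is positive semidefinite near $x_0$.

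If not, there are real test functions $\psi_l$, with supports shrinking to $x_0$, such that $T(\psi_l,\psi_l)=1$ and $B_{n_0}(\psi_l,\psi_l)<-1$. By (\ref{symbol}), a subsequence converges weakly in $H^{-(d+\delta)/2}$, hence strongly in $H^{-s/2}$. The limit is supported at $x_0$. Since $\delta<2$, it is $a$ times the Dirac mass for some real $a$. Then (\ref{compact}) gives $a^2B_{n_0}(x_0,x_0)\leq-1$, a contradiction.
\QED

Let $U\subset D_0$ be a closed dyadic cube inside such a neighbourhood. The probability of an event which depends only on $X$ near $U$ may be computed in this representation. Near $U$, the formula for $K_n$ gives $K_n(x,x)=n\log2+O(1)$ and
\be\label{holder}
|K_n(x,y)-K_n(x',y')|\leq C\eps^{-\delta}\big(|x-x'|+|y-y'|\big)^\delta .
\ee
Let $\F_n$ be generated by $X_{n_0},\dots,X_n$, and put
$$
W_n(x)=e^{\gamma X_n(x)-\frac{\gamma^2}2K_n(x,x)},\qquad
M_n(f)=\int fW_n,\qquad V_n=\eps^d\int_U|W_n|^2 .
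$$
For a cell $Q\subset U$ of generation $n$ and a bounded function $u$ on $[0,1]^d$, the chaos below $Q$ is
$$
M^Q(u)=\lim_{l\to\infty}\int_{[0,1]^d}u(y)\,\frac{W_l}{W_n}(x_Q+\eps y)\,dy .
$$
It is independent of $\F_n$.

\begin{Lem}\label{moments}
There is $p\in\,]1,2]$ such that $\sum_n\E V_n^{p/2}<\infty$ and the following holds. For bounded $f$ supported in $U$, both $M^r(f)$ and $M_n(f)$ converge in $L^p$ to the same limit $M(f)$, with norms at most $C\|f\|_\infty$. The limit $M^Q(u)$ exists in $L^p$ and, for every $\eta>0$,
\be\label{fine}
\|M^Q(u)\|_{L^p}\leq C_\eta\|u\|_2+\eta\|u\|_\infty .
\ee
\end{Lem}

\pff
One has $V_n\asymp\eps^{d-|\gamma|^2}\int_Ue^{2\alpha X_n(x)-2\alpha^2K_n(x,x)}dx$. If $|\gamma|^2<d$, take $p=2$.

Otherwise $b=2|\alpha|/\sqrt{2d}$ lies in $]1,2[$. Consider the branching random walk $(B_Q)$ indexed by the cells of the unit dyadic cube containing $U$, with independent centered Gaussian steps of variance $\log2$. Put $A_Q=2dn\log2-\sqrt{2d}\,B_Q$. In each generation $\E\sum e^{-A_Q}=1$ and $\E\sum A_Qe^{-A_Q}=0$. For such a walk, Hu and Shi \cite[Theorem 1.6]{HS} prove that
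$$
\E\Big(\sum_{Q\ {\rm of\ generation}\ n}e^{-bA_Q}\Big)^q=n^{-3qb/2+o(1)},\qquad 0<q<1/b .
$$
Seen as a field on $U$, generation $n$ of the walk has covariance at most $K_n+C$. We now use Kahane's inequality \cite{Kah}: the expectation of a concave power of the mass of a normalized Gaussian exponential decreases when the covariance increases pointwise. Applied to $X_n$ plus an independent Gaussian constant, it gives
$$
\E V_n^q\leq C\,\E\Big(\eps^{(\sqrt{2d}-|\alpha|)^2-\beta^2}\sum_Qe^{-bA_Q}\Big)^q\leq Cn^{-3qb/2+o(1)} .
$$
This is summable for $q=p/2$ when $p\in\,]1,2/b[$ is close to $2/b$. In both cases, therefore, $\E V_n^{p/2}\leq e_n$ with $\sum e_n<\infty$.

The field $W_{n+1}/W_n-1$ is centered and independent of $\F_n$. Its covariance is bounded and vanishes beyond distance $\eps$. So the conditional variance of $M_{n+1}(f)-M_n(f)$ is at most $C\|f\|_\infty^2V_n$. Martingale differences satisfy $\E|\sum D_m|^p\leq C\sum\E|D_m|^p$ (see \cite{BE}), whence
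\be\label{tail}
\E|M_l(f)-M_n(f)|^p\leq C\|f\|_\infty^p\sum_{m\geq n}e_m,\qquad l\geq n .
\ee

This argument uses only two facts. The $n$-th field has covariance $\sum_{m\leq n}\kappa_m+O(1)$. The next increment is independent of the past, with bounded variance and range $O(2^{-n})$.

These facts hold uniformly for the rescaled fields defining $M^Q$. Cutting at a fixed large generation gives (\ref{fine}). They also hold uniformly for the finite sequence of mollified fields $X^r_{n_0},\dots,X^r_l,X^r$, where $2^{-l-1}<r\leq2^{-l}$. Indeed (\ref{holder}) controls the covariances, and the last increment has variance at most $C\sum_{m>l}2^{-(m-l)d}$. For fixed $n$, the mollified version of $M_n(f)$ tends to $M_n(f)$ in $L^p$ as $r\to0$. Together with (\ref{tail}), this identifies the two limits.
\QED

By a finite partition, (\ref{defM}) holds in $L^p$ for every bounded $f$ supported in $D_0$, with $\|M^r(f)\|_{L^p}\leq C\|f\|_\infty$ for small $r$.

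Let $[h]_Q$ be the H\"older seminorm of exponent $\delta/4$ of the function $y\mapsto h(x_Q+\eps y)$ on $[0,1]^d$.

\begin{Lem}\label{regular}
For the cells $Q\subset U$ of generation $n$, one has $\E[X_n]_Q^2\leq C$ and, for $t>0$,
$$
\P\Big(\sum_Q[X_n]_Q^2>C\eps^{-d}\Big)\leq e^{-c\eps^{-d'}},\qquad
\P\big(\|X_n\|_{L^2(U)}>C\sqrt n+t\big)\leq e^{-ct^2}.
$$
\end{Lem}

\pff
The first bound follows from (\ref{holder}) and Kolmogorov's criterion. By the Gaussian concentration inequality \cite{Led}, a seminorm of $X_n$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\sigma^2}$, where $\sigma$ is its supremum over the Cameron--Martin unit ball. Since $\E\|X_n\|_{L^2(U)}^2\leq Cn$, it is enough to show that every $h$ in this ball satisfies
\be\label{CM}
\|h\|_{L^2(U)}\leq C,\qquad\sum_Q[h]_Q^2\leq C\eps^{d'-d}.
\ee

Let $\Omega(\omega)=(1+|\omega|)^d(1+\eps|\omega|)^\delta$. For a test function $\psi$ in $U$, the rapid decay of $\hat\kappa$, (\ref{symbol}) and (\ref{compact}) give
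$$\Big|\int h\psi\Big|^2\leq K_n(\psi,\psi)\leq C\int|\hat\psi|^2/\Omega .$$
By duality, $h$ extends to $\R^d$ with $\int|\hat h|^2\Omega\leq C$. This proves the first half of (\ref{CM}).

Split $h(\eps\,\cdot)=H_0+H_1$ into frequencies smaller and larger than $1$. Apply the Sobolev embedding of $H^{(d+\delta)/2}$ in $C^{\delta/4}$ to $\nabla H_0$ and to $H_1$ on each unit cube, and sum over the cubes. After rescaling,
$$
\sum_Q[h]_Q^2\leq C\eps^{-d}\int_{\eps|\omega|\leq1}|\eps\omega|^2|\hat h|^2
+C\eps^{-d}\int_{\eps|\omega|>1}|\eps\omega|^{d+\delta}|\hat h|^2 .
$$
In the first integral $|\eps\omega|^2\leq\eps^{d'}|\omega|^{d'}\leq\eps^{d'}\Omega$. In the second, $|\eps\omega|^{d+\delta}\leq\eps^d\Omega$. This proves (\ref{CM}).
\QED

We come to the substitute for the smoothing equation.

\begin{Lem}\label{shift}
There exist $\tau>0$, a finite-dimensional space $\mathcal B$ of real smooth functions supported in $]\frac14,\frac34[^d$ and, for each cell $Q\subset D_0$, a function
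$$h_Q(x)=b_Q\big((x-x_Q)/\eps\big),\qquad b_Q\in\mathcal B,\quad\|b_Q\|_\infty=1,$$
with the following property. Define the random curves
$$
\Delta_Q(a)=\sum_{l\geq1}\frac{(\gamma a)^l}{l!}\,M(Fh_Q^l),\qquad a\in\R .
$$
Let $\cC$ be a family of non-overlapping cells in $D_0$, taken from at most two generations. Then $X$ can be coupled with a standard Gaussian vector $(G_Q)_{Q\in\cC}$ in such a way that
\be\label{resample}
Z\ \stackrel{\mathcal L}{=}\ Z+\sum_{Q\in\cC}\Delta_Q\big(\tau(G'_Q-G_Q)\big),
\ee
where $G'$ is a standard Gaussian vector independent of $(X,G)$.
\end{Lem}

\pff
Complete the real space $C_c^\infty(D_0)$ for the scalar product $\sum_m\kappa_m$. By (\ref{symbol}), its norm is equivalent to that of $H^{-d/2}$. By (\ref{compact}), the nonnegative form $K$ is a compact perturbation of this scalar product. Its null space $\mathcal N$ is thus finite-dimensional, and $K(\psi,\psi)\geq c\,{\rm dist}(\psi,\mathcal N)^2$. Consequently, if $h\in H^{d/2}$ is annihilated by $\mathcal N$,
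$$
\Big|\int h\psi\Big|^2\leq C\|h\|_{H^{d/2}}^2\,K(\psi,\psi).
$$
Take $\mathcal B$ of dimension $\dim\mathcal N+1$, and choose each $b_Q$ so that $\mathcal N$ annihilates $h_Q$.

For $h=\sum_{Q\in\cC}a_Qh_Q$ with cells of a single generation, the supports are disjoint, so
$$\|h\|_{H^{d/2}}^2\leq\|h\|_{L^2}\|h\|_{H^d}\leq C\sum a_Q^2 .$$
For two generations the constant doubles. The choice $a_Q=\int h_Q\psi$ then shows that $K-\tau^2\sum h_Q\otimes h_Q$ is positive semidefinite on $D_0$, for a fixed $\tau>0$. So we may write $X=X'+\tau\sum G_Qh_Q$ on $D_0$, with $X'$ independent of $G$. With $a_Q=\tau(G'_Q-G_Q)$, the field $X+\sum a_Qh_Q$ has the law of $X$.

For small $r$, replacing $X$ by this field changes $M^r(F)$ into
$$
M^r(F)+\sum_Q\sum_{l\geq1}\frac{(\gamma a_Q)^l}{l!}\,M^r\big(F(h_Q^r)^l\big),
$$
where $h_Q^r$ is the mollification of $h_Q$. The coefficients $M^r(F(h^r_Q)^l)$ are bounded in $L^p$ uniformly in $l$ and $r$, and they converge in $L^p$ to $M(Fh_Q^l)$. So the series converge in probability, locally uniformly in $(a_Q)$. Letting $r\to0$ gives (\ref{resample}).
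\QED

Put $S_Q=\sum_{l\geq1}(2|\gamma|)^l|M(Fh_Q^l)|/l!$. Then $\Delta_Q(0)=0$ and
\be\label{majorant}
|\Delta_Q|,\ |\Delta_Q'|,\ |\Delta_Q''|\leq S_Q\quad\hbox{on }[-1,1].
\ee

Next we select the cells to be resampled. By linear independence, $F$ has Lebesgue points $x_1,\dots,x_k$, lying on no dyadic boundary, such that the $F(x_j)$ form a basis. These points can be chosen outside any given finite set. For some $c_0>0$, the sets
$$\Sigma_j=\{v:\ |v|=1,\ |f_v(x_j)|\geq3c_0\}$$
cover the unit sphere. Take disjoint dyadic cubes $U_j\ni x_j$, as small as we wish, to which Lemma \ref{layers} applies. We call $(U_j,\Sigma_j)_{j\leq k}$ a \emph{system of patches}.

Fix one patch and drop its index from $U$ and $\Sigma$. Let $F_Q$ be the mean of $F$ on $Q$. Let $\cC_n$ be the set of cells $Q\subset U$ of generation $n$ such that
$$
|F_Q-F(x_j)|\leq2c_0,\qquad\eps^{-d}\int_Q|F-F_Q|^2\leq\eta_n^2 ,
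$$
where $\eta_n\to0$. The set $E=\{x\in U:|F(x)-F(x_j)|<c_0\}$ has positive measure. Dyadic averages of $F$ converge a.e.\ and in $L^2$, so we can let $\eta_n$ tend to $0$ slowly enough that
\be\label{cover}
\Big|E\setminus\bigcup_{Q\in\cC_n}Q\Big|\to0,\qquad\hbox{and thus }\ \#\cC_n\asymp\eps^{-d}.
\ee
For $v\in\Sigma$ and $Q\in\cC_n$, the mean $(f_v)_Q$ has modulus at least $c_0$.

The \emph{weight} of a cell is $w_Q=\eps^d|W_n(x_Q)|$. The cell is \emph{$A$-regular} if $[X_n]_Q\leq A$.

\begin{Lem}\label{good}
Given $\F_n$, the curves $\Delta_Q$, $Q\in\cC_n$, are independent. For every $A$ there are $c_1\in\,]0,1[$ and $C_1>1$ such that, for all large $n$, all $v\in\Sigma$ and all $A$-regular $Q\in\cC_n$, the event
\be\label{defgood}
|\langle v,\Delta_Q'(0)\rangle|\geq c_1w_Q,\qquad S_Q\leq C_1w_Q
\ee
has conditional probability at least $c_1$.
\end{Lem}

A cell satisfying (\ref{defgood}) is called \emph{$v$-good}.

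\medskip
\pff
The supports of the $h_Q$ are at mutual distances at least $\eps/2$, and the fields $Y_m$, $m>n$, have range at most $\eps/2$. This gives the independence.

We work given $\F_n$. On an $A$-regular cell, the function
$$u_Q(y)=W_n(x_Q+\eps y)/|W_n(x_Q)|$$
has modulus one at $0$, and by (\ref{holder}) its logarithm has bounded H\"older seminorm. So $u_Q$ lies in a fixed compact set of nowhere vanishing continuous functions. Moreover
$$
M(Fh_Q^l)=w_Q\,M^Q\big(F(x_Q+\eps\,\cdot)\,u_Q\,b_Q^l\big).
$$
By (\ref{fine}), $S_Q/w_Q$ is bounded in $L^p$. Also by (\ref{fine}), up to an error which tends to $0$ in $L^p$ uniformly in $v$ and $Q$,
$$
\langle v,\Delta_Q'(0)\rangle/w_Q=\Re M^Q(u),\qquad u=\gamma\,(f_v)_Q\,u_Q\,b_Q .
$$
Here $u$ belongs to a fixed compact subset $\mathcal K$ of $C([0,1]^d)\setminus\{0\}$, made of real functions in the real case. It suffices to show that $\E|\Re M^Q(u)|\geq c$ on $\mathcal K$. Indeed, since $p>1$, the Paley--Zygmund inequality then gives the first condition in (\ref{defgood}) with probability bounded below, and Markov's inequality gives the second for large $C_1$.

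For large $n$, the first layer of the rescaled field below $Q$ contains, as an independent summand, a stationary field $Y$ with covariance $\frac12\kappa(2(y-y'))$. Conditioning on $Y$ yields
$$
\E|\Re M^Q(u)|\geq\nu(u):=\E\Big|\Re\int u\,e^{\gamma Y-\frac{\gamma^2}2\E Y^2}\Big| .
$$
The function $\nu$ is continuous and does not depend on $Q$. We check that it does not vanish on $\mathcal K$.

Suppose that $\nu(u)=0$. Let $\Lambda$ be a finite real combination of values of $Y$. Multiplying by $e^{\Lambda-\E\Lambda^2/2}$ and taking expectations, we get $\Re\int ue^{\gamma h}=0$ with $h(y)=\E[Y(y)\Lambda]$. These functions $h$ are the combinations of translates of $\kappa(2\,\cdot)$, and they are dense in $C([0,1]^d,\R)$. Indeed, a measure on the cube which annihilates them has an entire Fourier transform vanishing near $0$.

So $\Re\int ue^{\gamma h}=0$ for every real continuous $h$. Differentiating at the constant $h=t$ gives $\Re(\gamma e^{\gamma t}u)=0$ for every real $t$. This forces $u=0$, both when $\beta\neq0$ and in the real case.
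\QED

\section{Support}

In this section $\beta\neq0$. The next theorem gives the positivity in Theorem \ref{main}(i), the continuity of the density being proved independently in Section \ref{sec:density}.

\begin{Th}\label{support}
The support of $Z$ is $\C^k$. More precisely, for every $z\in\C^k$,
$$\liminf_{r\to0}\,r^{-2k}\,\P(|Z-z|<r)>0 .$$
\end{Th}

\noindent{\sc Proof of Theorem \ref{support}.}
Take two systems of patches whose $2k$ cubes are disjoint. Let $\cC^1_n$ and $\cC_n^2$ be the unions of the families $\cC_n$ over the first and the second system. The first will provide an open set of values, and the second will move it onto $z$.

By Lemma \ref{spread} below, there is $n_1$ such that, with probability greater than $0.9$, no unit vector is orthogonal to all the $\Delta'_Q(0)$, $Q\in\cC^1_{n_1}$. The map
$$\Psi_1(a)=\sum_{Q\in\cC^1_{n_1}}\Delta_Q(a_Q)$$
is then a submersion at $0$, and $\Psi_1(0)=0$. Hence, for a small deterministic $\eta>0$, the following has probability at least $0.8$: every point of modulus at most $2k\eta$ is the image under $\Psi_1$ of a point where the differential is onto. Choose also $T$ such that $|z-Z|\leq T$ with probability at least $0.9$.

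Now consider the Minkowski sum $\Gamma$ of the arcs $\Delta_Q([-1,1])$ over the cells $Q\in\cC^2_{n_2}$ with $S_Q\leq\eta$. By Lemma \ref{spread}, for large $n_2$, its support function exceeds $T$ in every direction with probability at least $0.9$. The convex hull of $\Gamma$ then contains the ball of radius $T$ centered at $0$.

By the Shapley--Folkman lemma \cite{Starr}, each point of this convex hull is a sum of points of the convex hulls of the arcs, all but at most $2k$ of which lie on the arcs themselves. Replacing the exceptional terms by $\Delta_Q(0)=0$, we see that every point of the ball is within $2k\eta$ of $\Gamma$.

Put $\cC=\cC^1_{n_1}\cup\cC^2_{n_2}$. With probability at least $0.6$, the smooth map
$$\Psi(a)=Z+\sum_{Q\in\cC}\Delta_Q(a_Q)$$
therefore takes the value $z$ at a point where its differential is onto. Given $(X,G)$, the vector $\tau(G'-G)$ has a continuous positive density. So on this event the normal form of submersions gives
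$$
\liminf_{r\to0}\,r^{-2k}\,\P\big(|\Psi(\tau(G'-G))-z|<r\ \big|\ X,G\big)>0 .
$$
We conclude by Fatou's lemma and (\ref{resample}).
\QED

\begin{Lem}\label{spread}
For every patch $(U,\Sigma)$ and every $\eta>0$, both quantities
$$
\inf_{v\in\Sigma}\ \sum_{Q\in\cC_n}|\langle v,\Delta'_Q(0)\rangle|,\qquad
\inf_{v\in\Sigma}\ \sum_{Q\in\cC_n,\ S_Q\leq\eta}\ \max_{|a|\leq1}\langle v,\Delta_Q(a)\rangle
$$
tend to infinity in probability.
\end{Lem}

\pff
Fix $A$, and let $T_n$ be the total weight of the $A$-regular cells of $\cC_n$. All summands are nonnegative, so we may keep only the $A$-regular cells with $S_Q\leq C_1w_Q$. On the regular cells $\sum w_Q^2\leq CV_n$, which tends to $0$ in probability by Lemma \ref{moments}. In particular, with probability tending to one, all the cells kept satisfy $S_Q\leq\eta$.

By (\ref{majorant}), the two reduced sums are $C_1T_n$-Lipschitz in $v$. A $v$-good regular cell contributes at least $c_2w_Q$ to each of them, where $c_2=c_1^2/(2C_1)$. For the second sum, this follows from Taylor's formula at $a=\pm c_1/C_1$.

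For fixed $v$, Lemma \ref{good} shows that the total weight of the $v$-good regular cells has conditional mean at least $c_1T_n$ and conditional variance at most $CV_n$. It is thus at least $c_1T_n-1$ with probability tending to one. Apply this to a finite $c_1c_2/(2C_1)$-net of $\Sigma$. With probability tending to one, both infima are at least $c_1c_2T_n/2-1$. Lemma \ref{mass} below completes the proof, since $A$ is arbitrary.
\QED

\begin{Lem}\label{mass}
One has $\displaystyle\lim_{A\to\infty}\liminf_{n\to\infty}\P\big(T_n\geq2^{n\beta^2/4}\big)=1$.
\end{Lem}

\pff
Let $\mu_n(dx)=e^{\alpha X_n(x)-\alpha^2K_n(x,x)/2}dx$. Then $|W_n(x)|\,dx\asymp2^{n\beta^2/2}\mu_n(dx)$. If $R_n$ is the union of the $A$-regular cells of $\cC_n$, it follows that
$$T_n\geq c(A)\,2^{n\beta^2/2}\mu_n(R_n).$$
Since $\alpha\in\mathcal E$, Lemma \ref{moments} shows that the positive martingale $\mu_n(E)$ converges in $L^1$ (this is trivial if $\alpha=0$). Its limit has mean $|E|>0$. Positivity of the limit is a tail event for $(Y_m)$, so it is almost sure.

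By the Cameron--Martin formula, (\ref{holder}) and Lemma \ref{regular},
$$
\E\big[\mu_n(Q);\,[X_n]_Q>A\big]=\int_Q\P\big([X_n+\alpha K_n(x,\cdot)]_Q>A\big)\,dx\leq\frac{C|Q|}A .
$$
With (\ref{cover}), this gives $\E\mu_n(E\setminus R_n)\leq C/A+o(1)$. Given $\eta>0$, choose $a>0$ such that $\mu_n(E)>2a$ with probability at least $1-\eta$ for large $n$. Then $\mu_n(R_n)>a$ with probability at least $1-\eta-C/(aA)-o(1)$, and the lemma follows.
\QED

\section{Density and Fourier decay}\label{sec:density}

Parts (i) and (ii) of the next theorem give the remaining assertions of Theorem \ref{main}. Note that, for $\beta\neq0$, one has $\rho>1$ exactly when $\beta^2>d-2$.

\begin{Th}\label{density}
Let $Z$ be as in Theorem \ref{main}, or as in the real case of Remark \ref{rem}.

\vskip5pt
(i) If $\alpha\neq0$, then $|\varphi(\xi)|\leq C\exp(-c\log^2(1+|\xi|))$.

\vskip5pt
(ii) If $\alpha=0$, then $|\varphi(\xi)|\leq C\exp(-c|\xi|^\rho)$.

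\vskip5pt
(iii) The constant $c$ cannot be taken arbitrarily large in (ii) if $d\leq2$. The same holds in (i) if $X$ is the sum of a field satisfying (\ref{cov}) and an independent Gaussian constant of positive variance.
\end{Th}

\pff
Write $\xi=tv$ with $|v|=1$. We may assume that $t$ is large. In a fixed system of patches, choose $(U,\Sigma)$ with $v\in\Sigma$. Let $N=\#\cC_n\asymp\eps^{-d}$, the generation $n$ being chosen below. Integrating over $G'$ in (\ref{resample}), we obtain
\be\label{product}
|\varphi(\xi)|\leq\E\prod_{Q\in\cC_n}|\varphi_Q|,\qquad
\varphi_Q=\int_\R e^{it\langle v,\Delta_Q(\tau(x-G_Q))\rangle}\,\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx .
\ee
Introduce
$$
I_Q=\inf_{\theta\in\R}\int_0^1\Big(1-\cos\big(t\langle v,\Delta_Q(a)\rangle-\theta\big)\Big)da ,
$$
which depends only on $X$ near $U$. If $|G_Q|\leq B$, the conditional density of $\tau(G_Q'-G_Q)$ is bounded below on $[0,1]$. Taking for $\theta$ the argument of $\varphi_Q$, we get
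\be\label{factor}
|\varphi_Q|\leq1-c(B)I_Q .
\ee

By Lemma \ref{regular} we can fix $A$ so that at least $3N/4$ cells of $\cC_n$ are $A$-regular, except with probability $e^{-c\eps^{-d'}}$. For $\lambda\in\,]0,1]$, let $\mathcal A_\lambda$ be the event that at least $N/2$ cells of $\cC_n$ are $A$-regular and satisfy $tw_Q\geq\lambda$. This event belongs to $\F_n$.

On $\mathcal A_\lambda$, Lemma \ref{good} and the binomial tail bound show that at least $c_1N/4$ of these cells are $v$-good, except with conditional probability $e^{-cN}$. By Lemma \ref{osc} below, each of them has $I_Q\geq c\lambda^2$. For a large constant $B$, at most $c_1N/8$ cells have $|G_Q|>B$, except with probability $e^{-cN}$. A union bound, with (\ref{product}) and (\ref{factor}), yields
\be\label{master}
|\varphi(\xi)|\leq Ce^{-c\lambda^2\eps^{-d}}+\P(\mathcal A_\lambda^c).
\ee

\medskip
$\bullet$ For (i), choose $n$ with $\eps^{-1}\asymp\log^2t$, and take $\lambda=1$. By Lemma \ref{regular}, for fixed $\eta>0$ one has $\|X_n\|_{L^2(U)}\leq\eta\log t$, except with probability $e^{-c\log^2t}$. The number of cells on which $|X_n|>(\log t)/(2|\alpha|)$ everywhere is then at most $4\alpha^2\eta^2\eps^{-d}$. This is less than $N/4$ when $\eta$ is small. Every other $A$-regular cell has
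$$w_Q\geq c\,\eps^Ct^{-1/2}\geq1/t .$$
So $\P(\mathcal A_1^c)\leq Ce^{-c\log^2t}$, and (\ref{master}) gives (i).

\medskip
$\bullet$ For (ii), the weights are deterministic, and $w_Q\asymp\eps^{d-\beta^2/2}$. Choose $n$ with $\eps^{-(d+d'-\beta^2)}\asymp t^2$. Then $tw_Q\geq\lambda:=c\,\eps^{(d-d')/2}$ for every cell. Both terms in (\ref{master}) are at most $Ce^{-c\eps^{-d'}}$, and $\eps^{-d'}\asymp t^\rho$.

\medskip
$\bullet$ For (iii), we use a consequence of the minimum modulus theorem \cite[Chapter I]{Lev}. If $\psi\not\equiv0$ is entire and $|\psi(z)|\leq Ce^{C|z|^q}$, then
\be\label{indicator}
\limsup_{t\to+\infty}t^{-q}\log|\psi(t)|>-\infty .
\ee

Suppose first that $\alpha=0$ and $d\leq2$, so that $\rho=2d/(2d-\beta^2)$. We need an exponential moment bound, which corresponds to the moment estimates of \cite{JSW20}. Let $f$ be bounded and supported in a cube $U$ as in Lemma \ref{moments}. Then $|M_n(f)|\leq C\eps^{-\beta^2/2}$.

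Given $\F_n$, the increment $M_{n+1}(f)-M_n(f)$ is a sum over cells of centered terms bounded by $C\eps^{d-\beta^2/2}$. These terms split into $2^d$ families of independent variables. By the inequalities of H\"older and Hoeffding, the real part of the increment has conditional Laplace transform at most $\exp(Ct^2\eps^{d-\beta^2})$. Iterating over the generations from $n$ on gives, for real $t$,
$$
\E e^{t\Re M(f)}\leq\exp\big(C|t|\eps^{-\beta^2/2}+Ct^2\eps^{d-\beta^2}\big).
$$
For large $|t|$, the choice $\eps^{-(d-\beta^2/2)}\asymp|t|$ bounds this by $e^{C|t|^\rho}$. A finite partition and H\"older's inequality extend the bound to $f_v$. So $t\mapsto\varphi(tv)$ is entire, and (\ref{indicator}) applies to it with $q=\rho$.

Suppose finally that $\alpha\neq0$ and that $X$ contains an independent constant $\sigma G_0$, with $G_0$ standard Gaussian. Then $Z=e^{\gamma\sigma G_0}Z'$ with $Z'$ independent of $G_0$. Let $\psi(u)$ be the average of $\varphi$ over the sphere of radius $e^u$, and define $\psi_0$ in the same way from $Z'$. Then $\psi(u)=\E\psi_0(u+\alpha\sigma G_0)$ and $|\psi_0|\leq1$. Hence $\psi$ is entire, with $|\psi(u+iy)|\leq e^{y^2/(2\alpha^2\sigma^2)}$. It tends to $1$ at $-\infty$, so (\ref{indicator}) applies with $q=2$.
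\QED

\begin{Lem}\label{osc}
If $Q$ is $v$-good, then $I_Q\geq c\min(1,tw_Q)^2$.
\end{Lem}

\pff
Put $\Phi(a)=t\langle v,\Delta_Q(a)\rangle$ and $L=tw_Q$. By (\ref{majorant}) and (\ref{defgood}), we have $c_1L/2\leq|\Phi'|\leq C_1L$ on $J=[0,c_1/(2C_1)]$. Thus $\Phi$ maps $J$ bijectively onto an interval of length $\ell\geq cL$. For every $\theta$, a change of variable gives
$$
\int_J\big(1-\cos(\Phi(a)-\theta)\big)da\geq\frac{\ell-2|\sin(\ell/2)|}{C_1L}\geq\frac{c\min(\ell,\ell^3)}{L}\geq c\min(1,L^2).
$$
\QED

\begin{thebibliography}{99}
\small

\bibitem{AKS} S. Aida, S. Kusuoka and D. Stroock. On the support of Wiener functionals. In {\it Asymptotic problems in probability theory: Wiener functionals and asymptotics}. Longman, 1993.

\bibitem{AJJ22} J. Aru, A. Jego and J. Junnila. Density of imaginary multiplicative chaos via Malliavin calculus. {\it Probab. Theory Related Fields}, 184, 2022.

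\bibitem{AJJ24} J. Aru, A. Jego and J. Junnila. The density of imaginary multiplicative chaos is positive. {\it Electron. Commun. Probab.}, 29, 2024.

\bibitem{BE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$. {\it Ann. Math. Statist.}, 36, 1965.

\bibitem{BJM} J. Barral, X. Jin and B. Mandelbrot. Uniform convergence for complex $[0,1]$-martingales. {\it Ann. Appl. Probab.}, 20, 2010.

\bibitem{CLP} B. Chauvin, Q. Liu and N. Pouyanne. Support and density of the limit $m$-ary search trees distribution. arXiv preprint, January 2012.

\bibitem{DM} E. Damek and S. Mentemeier. Absolute continuity of complex martingales and of solutions to complex smoothing equations. {\it Electron. Commun. Probab.}, 23, 2018.

\bibitem{Guo} F. Guo. The Fourier dimension conjecture for complex Gaussian multiplicative chaos on the circle. arXiv:2611.15733, 2026.

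\bibitem{HS} Y. Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. {\it Ann. Probab.}, 37, 2009.

\bibitem{Jego} A. Jego. Derivatives of Gaussian multiplicative chaos. arXiv:2601.19614, 2026.

\bibitem{JW} B. Jessen and A. Wintner. Distribution functions and the Riemann zeta function. {\it Trans. Amer. Math. Soc.}, 38, 1935.

\bibitem{JSW19} J. Junnila, E. Saksman and C. Webb. Decompositions of log-correlated fields with applications. {\it Ann. Appl. Probab.}, 29, 2019.

\bibitem{JSW20} J. Junnila, E. Saksman and C. Webb. Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. {\it Ann. Appl. Probab.}, 30, 2020.

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. {\it Ann. Sci. Math. Qu\'ebec}, 9, 1985.

\bibitem{Lac22} H. Lacoin. A universality result for subcritical complex Gaussian multiplicative chaos. {\it Ann. Appl. Probab.}, 32, 2022.

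\bibitem{Lac23} H. Lacoin. Convergence for complex Gaussian multiplicative chaos on phase boundaries. arXiv preprint, 2023.

\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas. Complex Gaussian multiplicative chaos. {\it Comm. Math. Phys.}, 337, 2015.

\bibitem{Led} M. Ledoux. {\it The concentration of measure phenomenon}. Amer. Math. Soc., 2001.

\bibitem{Lev} B. Ya. Levin. {\it Distribution of zeros of entire functions}. Amer. Math. Soc., 1964.

\bibitem{Liu} Q. Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. {\it Stochastic Process. Appl.}, 95, 2001.

\bibitem{Remy} G. Remy. The Fyodorov--Bouchaud formula and Liouville conformal field theory. {\it Duke Math. J.}, 169, 2020.

\bibitem{RV} R. Robert and V. Vargas. Gaussian multiplicative chaos revisited. {\it Ann. Probab.}, 38, 2010.

\bibitem{Starr} R. M. Starr. Quasi-equilibria in markets with non-convex preferences. {\it Econometrica}, 37, 1969.

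\end{thebibliography}

\end{document}
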